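# Contou-Carrère reciprocity from two bases of $A/fgA$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Anderson–Pablos Romo reciprocity law for the Contou-Carrère symbol, in every characteristic. The symbol is the determinant comparing two evident bases of $k[[t]]/(fg)$. By the Chinese remainder theorem, a product of symbols is the same determinant formed in the ring of functions with poles at only one point. There the matrix is triangular up to a permutation, and reciprocity follows.

## 1. Introduction

### The theorem

Let $k$ be an artinian local ring with maximal ideal $\mathfrak m$. We recall the definition of the Contou-Carrère symbol [CC]. Every $f\in k((t))^\times$ factors uniquely as $f=f_+f_-$, where

$$
f_+=a_0\prod_{i\ge1}(1-a_it^i),\qquad f_-=t^{w(f)}\prod_{i\ge1}(1-a_{-i}t^{-i}). \tag{1}
$$

Here $w(f)\in\mathbb Z$, $a_0\in k^\times$ and $a_i\in k$, while the $a_{-i}$ lie in $\mathfrak m$ and almost all vanish. If $g$ has parameters $b_j$, and $(i,j)$ denotes the greatest common divisor, then

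$$
\langle f,g\rangle=(-1)^{w(f)w(g)}\,
\frac{a_0^{w(g)}\prod_{i,j\ge1}\bigl(1-a_i^{j/(i,j)}b_{-j}^{i/(i,j)}\bigr)^{(i,j)}}
{b_0^{w(f)}\prod_{i,j\ge1}\bigl(1-a_{-i}^{j/(i,j)}b_{j}^{i/(i,j)}\bigr)^{(i,j)}}\in k^\times. \tag{2}
$$

Now let $X$ be a complete nonsingular irreducible curve over an algebraically closed field $F$, and suppose that $k$ is a finite $F$-algebra. Choose a uniformizer at each closed point $x$. For $f\in F(X)\otimes_Fk$, write $f_x\in k((t))$ for its Laurent expansion at $x$.

**Theorem** ([AP, Theorem 4.2.1]). *Let $S$ be a finite nonempty set of closed points of $X$, and put $R=H^0(X\setminus S,\mathcal O_X)\otimes_Fk$. For all $f,g\in R^\times$,*

$$\prod_{s\in S}\langle f_s,g_s\rangle=1.$$

The theorem contains Weil reciprocity, the residue theorem and Witt's explicit reciprocity law [AP, §4].

### Previous proofs

Anderson and Pablos Romo [AP] follow Tate [T] and Arbarello–De Concini–Kac [ADK]. They develop commensurability for free $k$-modules of infinite rank, construct a determinant groupoid and a central extension, and compare the commutators attached to complementary submodules. Beilinson, Bloch and Esnault [BBE, §3.4] prove the law for smooth families over a general base, using Tate modules and graded determinant lines. Osipov [O] has recently extended that method to singular families.

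Pál [Pa] simplified the proof by deducing the law from Weil reciprocity. He reduces to quotients of discrete valuation rings, lifts the curve and the functions, and identifies the symbol with a reduction of Kato's residue homomorphism by means of a rigid analytic regulator.

There are also approaches through algebraic $K$-theory [OZ, MY, BGW] and, over $\mathbb C$, through iterated integrals [L].

### What is new

The contribution of this paper is the proof. It uses determinants of finite matrices, the Chinese remainder theorem, and two textbook facts [H, Theorem I.3.4 and Exercise IV.1.3]:

- a regular function on $X$ is constant;
- the complement of a point in $X$ is affine.

It needs no commensurability theory, central extension, $K$-theory, lifting or analysis. It does not assume Weil reciprocity or the residue theorem. It also assumes no property of (2): bimultiplicativity is proved along the way.

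The step that I believe to be new is the global argument, in Lemma 2 and §5. We move all poles to one auxiliary point and observe that the product of the local symbols then depends only on leading terms at that point.

Several ingredients have antecedents. The determinant in §2 is an elementary form of the joint torsion of Carey and Pincus [CP], whose multiplicativity, localization and relation to tame symbols are studied in [K, KN]. Up to sign and inversion, it is also a special case of the four square expression of [AP, §3.2]. The local calculation in §4 follows the pattern of [AP, §3.4]. Previato [Pr] used functions with a single pole, viewed as differential operators, to prove Weil reciprocity. No result of these papers is used below.

## 2. A finite determinant

For ordered bases $\mathbf x,\mathbf y$ of a finite free $k$-module, let $\mathbf x/\mathbf y\in k^\times$ be the determinant of the automorphism taking $\mathbf y$ to $\mathbf x$. It does not change if both bases are reordered in the same way.

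Let $A$ be a commutative $k$-algebra. Call $f\in A$ *admissible* if it is not a zero divisor and $A/fA$ is free of finite rank $r(f)$ over $k$. An *$f$-basis* is a list of elements of $A$ that maps to a basis of $A/fA$.

Let $f,g$ be admissible, let $\mathbf a$ be an $f$-basis, and let $\mathbf b$ be a $g$-basis. The exact sequence

$$0\to A/gA\xrightarrow{\ f\ }A/fgA\to A/fA\to0$$

shows that $fg$ is admissible and that the concatenated list $(\mathbf a,f\mathbf b)$ is an $fg$-basis. By symmetry, so is $(g\mathbf a,\mathbf b)$. Working in $A/fgA$, define

$$[f,g]=[f,g]_A=\frac{(\mathbf a,\ f\mathbf b)}{(g\mathbf a,\ \mathbf b)}\in k^\times.$$

This does not depend on the choices. Indeed, let $\mathbf a'\equiv\mathbf aM\pmod{fA}$ be another $f$-basis. Since $f\mathbf b$ spans $fA/fgA$, and since $g\mathbf a'\equiv g\mathbf aM\pmod{fgA}$, we have

$$\frac{(\mathbf a',f\mathbf b)}{(\mathbf a,f\mathbf b)}=\det M=\frac{(g\mathbf a',\mathbf b)}{(g\mathbf a,\mathbf b)}.$$

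The same argument applies to $\mathbf b$.

**Lemma 1.** *Let $f,f',g\in A$ be admissible.*

(a) *$[g,f]=[f,g]^{-1}$ and $[ff',g]=[f,g][f',g]$.*

(b) *If $u\in A^\times$, then $[u,g]=\det(u\mid A/gA)$.*

(c) *Let $A\to A'=\prod_xA_x$ be a homomorphism to a finite product of commutative $k$-algebras. Suppose that $f,g$ are admissible in each $A_x$ and that $A/fgA\to A'/fgA'$ is bijective. Then $[f,g]_A=\prod_x[f,g]_{A_x}$.*

*Proof.* (a) Interchanging $f$ and $g$ interchanges the two bases, up to a common reordering. This gives the first identity. For the second, let $\mathbf a'$ be an $f'$-basis. Using the $ff'$-basis $(\mathbf a,f\mathbf a')$, we get

$$
[ff',g]=\frac{(\mathbf a,\ f\mathbf a',\ ff'\mathbf b)}{(\mathbf a,\ fg\mathbf a',\ f\mathbf b)}\cdot
\frac{(\mathbf a,\ fg\mathbf a',\ f\mathbf b)}{(g\mathbf a,\ fg\mathbf a',\ \mathbf b)}.
$$

In the first factor $\mathbf a$ is common to both lists, and the remaining vectors form two bases of $fA/ff'gA\cong A/f'gA$. This factor is $[f',g]$. In the second factor $fg\mathbf a'$ is a common basis of the submodule $fgA/ff'gA$. Passing to the quotient $A/fgA$ shows that this factor is $[f,g]$.

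(b) The empty list is a $u$-basis, so $[u,g]=u\mathbf b/\mathbf b$.

(c) Reducing the given bijection modulo $f$ and modulo $g$ shows that $\mathbf a$ and $\mathbf b$ remain an $f$-basis and a $g$-basis in $A'$. Hence $[f,g]_A=[f,g]_{A'}$. If we compute the latter with bases assembled from the factors $A_x$, the matrix is block diagonal. ∎

## 3. Monic elements

Suppose that $A$ has a $k$-basis $(e_\gamma)_{\gamma\in\Gamma}$, where $\Gamma$ is an additive submonoid of $\mathbb Z_{\ge0}$. Call an element *monic of degree $n$* if it equals $e_n$ plus a linear combination of the $e_\gamma$ with $\gamma<n$.

**Lemma 2.** *Assume that $e_\gamma e_\delta$ is monic of degree $\gamma+\delta$ for all $\gamma,\delta\in\Gamma$. Then monic elements are admissible. For monic $f$ and $g$, the values $r(f)$ and $[f,g]$ depend only on the degrees.*

*Proof.* For $n\in\Gamma$, put $\Gamma_n=\Gamma\setminus(n+\Gamma)$. This set is finite: it is empty if $n=0$, and otherwise it meets each residue class modulo $n$ at most once. Let $\mathbf e_n$ be the list $(e_\gamma)_{\gamma\in\Gamma_n}$, in increasing order of degree.

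A family consisting of one monic element of each degree in $\Gamma$ is unitriangular with respect to $(e_\gamma)$, so it is a basis of $A$. If $f$ is monic of degree $n$, then $\mathbf e_n$ together with all the $fe_\gamma$ is such a family. Therefore $f$ is admissible, $\mathbf e_n$ is an $f$-basis, and $r(f)=|\Gamma_n|$.

Let $g$ be monic of degree $m$. We have

$$\Gamma_n\sqcup(n+\Gamma_m)=\Gamma_{n+m}=(m+\Gamma_n)\sqcup\Gamma_m.$$

Thus each of the lists $(\mathbf e_n,f\mathbf e_m)$ and $(g\mathbf e_n,\mathbf e_m)$ consists of one monic element of each degree in $\Gamma_{n+m}$. Expand these elements in the basis of $A$ formed by $\mathbf e_{n+m}$ and the $fge_\gamma$, and reduce modulo $fg$. Each list, once sorted by degree, is then unitriangular with respect to $\mathbf e_{n+m}$. Hence $[f,g]$ is the product of the signs of the two sorting permutations, which depend only on $n$ and $m$. ∎

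For example, take $A=k[t]$ and $e_\gamma=t^\gamma$. Here $[t,t]=(1,t)/(t,1)=-1$. For monic polynomials $P,Q$ of degrees $n,m$, Lemmas 2 and 1(a) give

$$[P,Q]_{k[t]}=[t^n,t^m]_{k[t]}=(-1)^{nm}. \tag{3}$$

## 4. The local symbol

Put $O=k[[t]]$ and $O^\bullet=O\cap k((t))^\times$.

**Lemma 3.** *The symbol (2) is bimultiplicative. All $f,g\in O^\bullet$ are admissible in $O$, with $r(f)=w(f)$ and $[f,g]_O=\langle f,g\rangle$.*

*Proof.* Call $P\in k[t]$ *distinguished* if it is monic and $P\equiv t^{\deg P}\pmod{\mathfrak m}$. Since $\mathfrak m$ is nilpotent, such a $P$ divides a power of $t$ in $k[t]$. It is therefore not a zero divisor in $O$, and $k[t]/(P)\cong O/PO$. So $P$ is admissible in $O$. By Lemma 1(c), formula (3) also holds in $O$ for distinguished $P,Q$.

If $f\in O^\bullet$, then $f_-=f/f_+$ lies in $O$, so by (1) it is a distinguished polynomial of degree $w(f)$. Hence $f$ is admissible and $r(f)=w(f)$.

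The group of fractions of the monoid $O^\bullet$ is $k((t))^\times$. By Lemma 1(a), the bracket extends uniquely to a bimultiplicative antisymmetric pairing on this group. It remains to show that the extension is given by (2). For $f,g\in k((t))^\times$ we have

$$[f,g]=[f_+,g_+]\,[f_-,g_-]\,\frac{[f_+,g_-]}{[g_+,f_-]}. \tag{4}$$

The first factor is $1$, by Lemma 1(b). The second is $(-1)^{w(f)w(g)}$, by (3), because $f_-$ and $g_-$ are ratios of distinguished polynomials with degree differences $w(f)$ and $w(g)$.

For the last factor, let $a\in k$, $b\in\mathfrak m$ and $d=(i,j)$. Multiplication by $at^i$ on $k[t]/(t^j-b)$ has a weighted permutation matrix in the basis $1,t,\dots,t^{j-1}$. There are $d$ cycles, each of length $j/d$. The product of the weights along each cycle is $(at^i)^{j/d}=a^{j/d}b^{i/d}$. Therefore

$$\det\bigl(1-at^i\mid k[t]/(t^j-b)\bigr)=\bigl(1-a^{j/d}b^{i/d}\bigr)^d.$$

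Since $t$ is nilpotent in this quotient, almost all factors of $f_+$ act as the identity. Lemma 1(b) now gives

$$[f_+,t]=a_0,\qquad [f_+,t^j-b]=a_0^{\,j}\prod_{i\ge1}\bigl(1-a_i^{j/(i,j)}b^{i/(i,j)}\bigr)^{(i,j)}.$$

As $g_-=t^{w(g)}\prod_j\bigl((t^j-b_{-j})/t^j\bigr)$, it follows that $[f_+,g_-]$ is the numerator of the fraction in (2). By symmetry, $[g_+,f_-]$ is its denominator. So (4) agrees with (2). ∎

## 5. Proof of the theorem

**Move the poles to one point.** Choose a closed point $\infty\notin S$. Let $A_0$ be the coordinate ring of the affine curve $X\setminus\{\infty\}$, and put $A=A_0\otimes_Fk$.

Let $\Gamma=\{-\operatorname{ord}_\infty\varphi:0\ne\varphi\in A_0\}$. Regular functions on $X$ are constant, so no nonzero element of $A_0$ vanishes at $\infty$. Thus $\Gamma$ is a submonoid of $\mathbb Z_{\ge0}$. For each $\gamma\in\Gamma$, choose $e_\gamma\in A_0$ whose expansion at $\infty$ begins with $t^{-\gamma}$. Successive subtraction of leading terms shows that the $e_\gamma$ form an $F$-basis of $A_0$, and hence a $k$-basis of $A$. An element of $A$ is monic of degree $n$ exactly when its expansion at $\infty$ begins with $t^{-n}$. In particular, Lemma 2 applies to $A$.

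Choose a monic $h\in A_0$ that vanishes on $S$ to so high an order that $hf^{\pm1}$ and $hg^{\pm1}$ lie in $A$. Since $\infty\notin S$, the values $\lambda=f(\infty)$ and $\mu=g(\infty)$ lie in $k^\times$.

**Evaluate globally.** The elements $h$, $\lambda^{-1}hf$ and $\mu^{-1}hg$ are monic of the same degree. Put $\varepsilon=[h,h]_A$ and $r=r(h)$. Lemma 2 and Lemma 1(a),(b) give

$$[hf,hg]_A=\varepsilon\lambda^r\mu^{-r},\qquad [hf,h]_A=\varepsilon\lambda^r,\qquad [h,hg]_A=\varepsilon\mu^{-r}. \tag{5}$$

**Evaluate locally.** Let $T\supseteq S$ be the set of zeros of $h$. The Chinese remainder theorem in the Dedekind domain $A_0$, tensored with $k$, gives

$$A/h^4A\ \cong\ \prod_{x\in T}O/h_x^4O.$$

Let $p,q\in\{h,hf,hg\}$. Both divide $h^2$ in $A$. So $p_x,q_x\in O^\bullet$, and reducing the isomorphism above modulo $pq$ gives $A/pqA\cong\prod_{x\in T}O/p_xq_xO$. By Lemmas 1(c) and 3,

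$$[p,q]_A=\prod_{x\in T}\langle p_x,q_x\rangle. \tag{6}$$

**Compare.** For $x\in T\setminus S$, both $f_x$ and $g_x$ are units of $O$, so $\langle f_x,g_x\rangle=1$. Bimultiplicativity, (6) and (5) now yield

$$
\prod_{s\in S}\langle f_s,g_s\rangle
=\prod_{x\in T}\langle f_x,g_x\rangle
=\frac{[hf,hg]_A\,[h,h]_A}{[hf,h]_A\,[h,hg]_A}
=\frac{\varepsilon\lambda^r\mu^{-r}\cdot\varepsilon}{\varepsilon\lambda^r\cdot\varepsilon\mu^{-r}}=1.
\qquad\blacksquare
$$

## 6. Complement: the commutator formula

The other principal result of [AP], Theorem 3.4.3, states that

$$\langle f,g\rangle^{-1}=(-1)^{w(f)w(g)}\{f,g\}\qquad\bigl(f,g\in k((t))^\times\bigr), \tag{7}$$

where $\{f,g\}$ is the commutator of lifts of $f$ and $g$ to the central extension defined there. We did not need (7), but it follows quickly from Lemma 3, for any artinian local ring $k$.

We recall the definitions that enter the statement [AP, §§2.3, 2.4, 3.1.1]. A morphism $L\to L'$ between commensurable free submodules of $k((t))$ is represented by an isomorphism $\det(L/N)\to\det(L'/N)$, where $N$ is a common submodule with finite free quotients. To shrink $N$ to $N'$, one wedges both sides on the left with a basis of $N/N'$. For any morphisms $\alpha:O\to fO$ and $\beta:O\to gO$, the commutator is determined by

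$$(f_*\beta)\circ\alpha=\{f,g\}\cdot\bigl((g_*\alpha)\circ\beta\bigr).$$

*Proof of (7).* The commutator pairing of a central extension of an abelian group is bimultiplicative. So both sides of (7) are bimultiplicative, and we may assume $f,g\in O^\bullet$.

Choose an $f$-basis $\mathbf a$ and a $g$-basis $\mathbf b$ in $O$. Let $\alpha$ be represented by $\bigwedge\mathbf a\mapsto1$ modulo $fO$, and $\beta$ by $\bigwedge\mathbf b\mapsto1$ modulo $gO$. Modulo $fgO$, the composite $(f_*\beta)\circ\alpha$ sends $\bigwedge(f\mathbf b,\mathbf a)$ to $1$, while $(g_*\alpha)\circ\beta$ sends $\bigwedge(g\mathbf a,\mathbf b)$ to $1$. Hence

$$\{f,g\}=\frac{(g\mathbf a,\mathbf b)}{(f\mathbf b,\mathbf a)}=(-1)^{r(f)r(g)}[f,g]_O^{-1}.$$

Lemma 3 turns this into (7). ∎
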